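\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title{Trivialization Sets of Binary Freezing Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all possible phase diagrams of binary freezing cellular automata started from Bernoulli random configurations.
In every dimension $d \geq 2$, a nonempty set $S \subset (0,1)$ is the set of densities at which some such automaton almost surely fills the space if and only if $S$ is an effective $G_\delta$ set containing all densities close enough to $1$.
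It follows that filling the space at every density is a $\Pi^0_2$-complete property.
This answers two questions of Salo, Theyssier and T\"orm\"a.
\end{abstract}

\section{Introduction}

A binary cellular automaton (CA) is \emph{freezing} if it never turns a $1$ into a $0$.
Start such a CA $f$ from a configuration whose cells are independently $1$ with probability $p$, and let $T(f)$ be the set of $p \in (0,1)$ for which every cell almost surely ends up in state $1$.
We consider two problems about this \emph{trivialization set}:
\begin{itemize}
\item which sets are of the form $T(f)$?
\item how hard is it to tell from the local rule whether $T(f) = (0,1)$?
\end{itemize}

Freezing CA that are also monotone are the models of bootstrap percolation.
For them $T(f)$ is empty or an interval ending at $1$, and in the plane the results of \cite{BSU,BBPS} allow one to decide whether it is empty, all of $(0,1)$, or neither.
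At the other extreme, the limit behavior of unrestricted CA on random configurations is described by computability conditions \cite{BDPST,HS}.
Those constructions rewrite each cell infinitely often, whereas a cell of a binary freezing CA changes at most once.

The closest earlier work is that of Salo, Theyssier and T\"orm\"a \cite{STT}.
They proved that for two-dimensional binary freezing CA, both $T(f) \neq \emptyset$ and $T(f) = (0,1)$ are undecidable.
They also constructed a CA with two phase transitions: it fills the plane at densities $\epsilon_1$ and $\epsilon_3$ but not at $\epsilon_2$, where $\epsilon_1 < \epsilon_2 < \epsilon_3$.
They left the two problems above as open questions, and we know of no later progress on either.

We solve both.
Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:char}) is that in dimension $d \geq 2$, \emph{the nonempty sets $T(f)$ are exactly the $\Pi^0_2$ subsets of $(0,1)$ that contain an interval $(1-\epsilon,1)$}.
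For instance, a binary freezing CA can fill the plane at every density except $1/2$, or fail exactly on a Cantor set, or fail exactly at the rational densities below $1/2$.
The construction is effective, and we deduce that the property $T(f) = (0,1)$ is $\Pi^0_2$-complete (Corollary~\ref{cor:complete}).

Several ingredients come from earlier work.
From \cite{STT} we keep the idea of combining a measurement of the density with an erosion rule that detects oriented percolation.
The measurement must now have unbounded precision, so we entrust it to counter machines that move through the configuration.
They store their counters as time delays, as in \cite{GOT,CGR,OT}, and process random bits by the methods of von Neumann \cite{vN} and Keane and O'Brien \cite{KO}.
The holes they make resemble those of fractal percolation \cite{CCD,BBCJM}.
We make the holes increasingly elongated, because ordinary fractal percolation has no directed crossings once its area vanishes \cite{CPP}.
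Paths among the holes are found by a sparsity argument in the style of \cite{Gacs,DRS}.

\section{Definitions}

A \emph{cellular automaton} on $\{0,1\}^{\Z^d}$ is a map $f$ that commutes with translations and for which $f(x)_0$ depends on finitely many coordinates of $x$.
It is \emph{freezing} if $x \leq f(x)$ cellwise for all $x$.
All our CA are binary.
A \emph{zero} is a cell in state $0$, and to \emph{erase} it is to set it to $1$.

Let $\mu_p$ be the product measure under which each cell is $1$ with probability $p$.
For a freezing CA $f$, the number $\theta_t(p) = \mu_p(\{x \mid f^t(x)_0 = 0\})$ is nonincreasing in $t$.
For $0<p<1$ we say that $f$ \emph{trivializes} $\mu_p$ if $\theta_t(p) \to 0$, and we let $T(f)$ be the set of these $p$.
This agrees with the definition of \cite{STT} by \cite[Lemma~3.6]{STT}, except that we leave out the deterministic cases $p = 0,1$.

A set $S \subset (0,1)$ is $\Pi^0_2$, or an \emph{effective $G_\delta$ set}, if $S = \bigcap_i \bigcup_t I_{i,t}$ for a computable double sequence of possibly empty open intervals $I_{i,t} \subset (0,1)$ with rational endpoints.
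A program for this sequence is an \emph{index} of $S$.

A \emph{counter machine} has a finite control and finitely many counters with values in $\N$.
In one step it reads an input symbol, sees which counters are zero, changes its state and changes each counter by at most $1$.
By keeping a sign and a bounded remainder in the control, we may also use counters that hold arbitrary integers, change by bounded amounts and can be tested for sign.
Counter machines compute all computable functions.

\section{Constraints on trivialization sets}

We use the following fact \cite[Lemma~3.9]{STT}: if $T(f) \neq \emptyset$, then $T(f)$ contains an interval $(1-\epsilon,1)$, and $f$ eventually erases every configuration with finitely many zeros.

\begin{lemma}
\label{lem:upper}
For every freezing CA $f$ the set $T(f)$ is $\Pi^0_2$, with an index computable from $f$.
The set of freezing CA with $T(f) = (0,1)$ is $\Pi^0_2$.
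In dimension one, $T(f)$ is either empty or $(0,1)$.
\end{lemma}

\begin{proof}
Each $\theta_t$ is a polynomial with integer coefficients computable from $f$ and $t$, and $T(f) = \bigcap_i \bigcup_t \{p \mid \theta_t(p) < 1/i\}$.
By Dini's theorem, $T(f) = (0,1)$ if and only if for every $i \geq 2$ there is $t$ with $\theta_t < 1/i$ on $[1/i,1-1/i]$.
For given $i$ and $t$ this is decidable.
In dimension one, long runs of $1$s almost surely split the configuration into finite pieces that evolve independently.
If $T(f) \neq \emptyset$, each piece is erased.
\end{proof}

\section{Counter machines in freezing CA}
\label{sec:ca}

In this section we build a freezing CA $f$ on $\{0,1\}^{\Z^2}$ that runs many copies of a given counter machine and feeds them independent bits of bias exactly $p$.
The machine determines a number $M$ of labels.
The other parameters are integers $1 \leq J < J'$, $H \geq 3$ and $K \geq \max(M,\ell+2)$, where $\ell = J'+1$.
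We put $N = K^4$.

\subsection*{Tokens}

Join two zeros if they lie in the same column at distance at most $K$.
The connected components are called \emph{clusters}.
A cluster is \emph{long} if it has two zeros at distance at least $N$, and \emph{short} otherwise.
Divide a vertical segment of $K$ cells, from the bottom, into $\lfloor K/(\ell+2) \rfloor$ disjoint windows of $\ell+2$ cells.
The segment is \emph{readable} if some window has the form $0u0$, and its \emph{word} is then the $u \in \{0,1\}^\ell$ of the lowest such window.
The \emph{header} of a cluster is the segment of $K$ cells going up from its lowest zero.

\begin{definition}
A cluster with lowest zero $v$ is a \emph{token at $v$} with \emph{label} $i \in \{1,\dots,M\}$ if its header is readable, it has exactly $i$ zeros above its header, and the $N$ cells going up from $v$ contain no zero of another cluster.
It is \emph{fresh} if $i = M$ and \emph{owned} otherwise.
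\end{definition}

A token fits in $(M+1)K < N-K$ cells.
Its label can be lowered by erasing its highest zeros, which does not change its position or its word.

A \emph{cut} is the CA that does the following simultaneously.
It erases all short clusters that are not tokens.
In each long cluster with a lowest zero $v$, it erases the $N$ cells going up from $v$, except that if the header is readable, it spares the header and the next $M$ zeros.
It also erases the part of the cluster above these $N$ cells if that part is short.
The spared zeros form a fresh token, and no other token is created.
After one cut, all short clusters are tokens.

A step of $f$ will consist of $3H$ cuts, followed by operations that only relabel or erase tokens.
A \emph{vertex} is the position of a token that is present in the initial configuration $x$ or is created by a cut.
It is \emph{born} in the step that creates it, initial tokens being born in step $1$.
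A vertex is fresh if its token is fresh at birth.
These notions depend only on the cuts.
Two vertices in one column are at least $N$ cells apart.

Let $W = \{-1,0,1\} \times \{1,\dots,4N\}$ and split it into vertical segments $W_1,\dots,W_{12}$ of $N$ cells.
There is an edge from a vertex $u$ to each vertex of $u+W$, called a \emph{successor} of $u$.
Each \emph{port} $u+W_i$ contains at most one successor.
All paths are directed.

The \emph{site} $(a,b) \in \Z^2$ is the set of cells $\{a\} \times [2Nb,2N(b+1))$.
It consists of two \emph{half-sites} of $N$ cells, each containing at most one vertex.
From now on, the distance between two vertices is the $\ell^\infty$-distance between their sites, so edges have length at most $2$.
A vertex lies in a set of sites if its site does.
A site is \emph{flawed} if, in $x$, its union with the sites just above and below contains an unreadable segment of $K$ cells.

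The \emph{skeleton} of $x$ consists of the set of cells occupied by the words of vertices, together with the restriction of $x$ to all other cells.

\begin{lemma}
\label{lem:tokens}
Let $0<p<1$ and let $x$ have law $\mu_p$.
\begin{enumerate}
\item The skeleton determines the vertices, their birth times and labels at birth, and which sets $u+W$ meet a long cluster at each time.
Given the skeleton, the bits of the words of all vertices are independent and equal to $1$ with probability $p$.
\item Almost surely, every unflawed site contains a fresh vertex.
The site of an initial token is flawed.
A site is flawed with probability at most $6N(2p-p^2)^{\lfloor K/(\ell+2) \rfloor}$.
\item A site contains the position of an initial token with probability at most $32K^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word is flanked by two zeros that are joined to each other.
Changing it therefore does not affect the ends of any cluster, the places of the cuts, the choice of windows, or any label.
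If $u+W$ meets a word, it contains one of the flanking zeros.
Thus the listed data and the skeleton itself are invariant under changes of words, which gives the first item.

All clusters are almost surely finite.
A run of $K$ ones is unreadable, and there is such a run below every token.
If a site is unflawed, all zeros of the three sites in question belong to one cluster.
This cluster is cut at positions less than $N+K$ apart, starting below the middle site and continuing at least through it.
One of these positions is in the middle site, and its header is readable.
The probability estimate is a union bound.

A token has $r$ zeros, where $3 \leq r \leq 2K$, and they can be placed in at most $K^{r-1}$ ways.
Since $(1-p)^r p^{N-r} \leq (r/N)^r$, a given cell is the position of an initial token with probability at most $K^{-1}\sum_{r \geq 3} (2K^{-2})^r \leq 16K^{-7}$.
\end{proof}

The \emph{type} of a fresh token is \emph{bomber} if its word begins with $1^{J'}$, \emph{hunter} if it begins with $1^J$ but not with $1^{J'}$, and \emph{blank} otherwise.
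Tokens of the first two types are \emph{seeds}.
The last bit of the word is the \emph{coin} of the token, and it is independent of the type.

\subsection*{Walkers}

Each seed starts a depth-first search, controlled by the counter machine.
The machine has one initial state for hunters and one for bombers.
An owned token has \emph{slots} $1,\dots,13$, and its label encodes:
\begin{itemize}
\item a number $\sigma \in \{1,\dots,13\}$, the slots $1,\dots,\sigma$ being called \emph{used};
\item an entry port $e \in \{1,\dots,12,\text{none}\}$ and a set of exit ports $F \subset \{1,\dots,\min(\sigma,12)\}$;
\item for each used slot, a state of the machine and, for each counter, an amount of \emph{fuel} in $\{0,1,2,3\}$.
\end{itemize}
An owned token $v$ is the \emph{$i$th child} of an owned token $u$ if $v \in u+W_i$, $i \in F(u)$ and $e(v) = i$.
This link is \emph{faulty} if $\sigma(u) > i$ and $\sigma(v) < 13$.
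The links form a forest.
The \emph{tour} of a finite tree lists the slots of the root in order, with the tour of its $i$th child, if any, inserted between slots $i$ and $i+1$.
If no link is faulty, the used slots form an initial segment of the tour.
The last used slot is the \emph{head}.
The neighbors of a slot in the tour, and hence the heads, can be recognized locally.

One step of $f$ consists of the following local operations, in order.
\begin{enumerate}
\item Perform $3H$ cuts.
\item Erase the child of each faulty link.
Relabel each seed with $\sigma=1$, no entry or exit ports, no fuel, and the initial state of its type.
\item Move each head that is not at the end of its tour.
At a slot $i \leq 12$ of $u$, the machine either \emph{requests} or \emph{refuses} a capture.
If it requests one and $u+W_i$ contains a blank token $v$, then it \emph{captures} $v$: we add $i$ to $F(u)$ and make $v$ owned with $e(v)=i$, $F(v)=\emptyset$ and $\sigma(v)=1$.
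Among simultaneous requests for $v$, the least $i$ wins.
A head that makes no capture moves to the next slot of the tour, which becomes used.

The machine makes one transition, with the kind of move and, after a capture, the coin of $v$ as input.
It regards a counter as zero if the old head has no fuel for it.
The new head receives the new state, and fuel $2+\Delta$ for a counter that is to change by $\Delta$.
\item Do the following twice, for each counter: a slot with fuel loses one unit if its predecessor in the tour has no fuel or does not exist.
\item Erase each owned token that has $\sigma=13$ and no parent.
\emph{Erode}, that is, erase, each blank token $u$ such that $u+W$ contains neither the position of a token nor a zero of a long cluster.
\end{enumerate}
In a label, $\sigma$ and $F$ only grow and the fuel of a used slot only decreases.
So the labels can be numbered in such a way that all changes lower them, and $f$ is a freezing CA.

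No faulty link appears after the first step.
Since $u+W_i$ and $v-W_i$ contain at most one vertex each, a capture creates only the intended link, and trees never merge.
We call a growing tree a \emph{walker}, and say that it \emph{starts} at the initial position of its head.
A walker either comes from a seed or is \emph{spurious}, meaning that its initial tree consists of owned tokens of $x$ that remain after operation~2 of the first step.
We always write $s$ for the number of vertices in the initial tree.
A walker \emph{finishes} when its head reaches the end of the tour, after which its tree is erased from the root up.

Define the value of a counter as the total fuel in the maximal run of slots that ends at the head and in which every slot has fuel for this counter.
Operation~3 adds $2+\Delta$ to this value, and each half of operation~4 subtracts one.
So \emph{every walker runs the machine without errors}.
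A spurious walker may start from any state, but its counters start at values $O(s)$.

A vertex \emph{survives} if it is blank at all times after its birth.
Note that when a vertex is eroded, all its successors have already been born and erased.

\begin{lemma}
\label{lem:walkers}
Suppose that $K$ exceeds an absolute constant, and let $0<p<1$.
Almost surely every walker finishes, and every surviving vertex has a surviving successor.
The CA $f$ trivializes $\mu_p$ if and only if almost surely no vertex survives.
\end{lemma}

\begin{proof}
The sites of initial tokens form a field with range of dependence $2$ and density at most $32K^{-3}$.
By counting paths, all initial trees are almost surely finite.
By translation invariance, the expected number of captures by a walker starting at a given cell equals the probability that a given cell is captured.
It is therefore finite, and every walker finishes.
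So every owned token and every long cluster eventually disappears, and the remaining assertions follow.
\end{proof}

We will analyze the following equivalent process.
Attach to each half-site a random type, with the distribution described above, and a \emph{stream} of independent bits of bias $p$.
All these are independent of each other and of $x$.
A fresh vertex takes the type of its half-site.
A walker takes its coins, in order, from the stream of the half-site where it starts.

In the original process, a coin has no influence until its vertex is captured, and it is read only once.
By Lemma~\ref{lem:tokens} and induction on time, the unread coins remain independent of bias $p$ given the history.
Hence the tokens and their labels evolve with the same law in both processes.
The \emph{data} of a site are its cells in $x$ and its two types and streams.
The data of different sites are independent and identically distributed, and what happens at a site up to time $t$ depends only on data within distance $O(t)$.

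\section{Paths among defects of all sizes}
\label{sec:paths}

Put $w_n = 2^{7n}$, $h_n = 2^{14n}$ and $R_n = [-w_n,w_n] \times [-h_n,h_n]$.
The \emph{level-$n$ coordinates} of $(a,b)$ are $(a/w_n,b/h_n)$, and $|\cdot|_n$ is the maximum norm in these coordinates.
Fix $L = 2^{18}$, $\Lambda = 2^{21} \cdot 201^2$ and $\delta = 1/(4\Lambda)$.

\begin{definition}
Let $D_0,D_1,\dots$ be sets of sites, with $D_0$ containing all flawed sites.
The rectangles $z+R_n$ with $z \in D_n$ are the \emph{defects of level $n$}.
Define $P_0 = \emptyset$, $B_n = D_n \cup P_n$ and
\[ P_{n+1} = \{ z \in B_n \mid 4 < |z-z'|_n \leq 100 \text{ for some } z' \in B_n \}. \]
A site $z$ is \emph{$n$-clear} if $B_n \cap (z+LR_n) = \emptyset$.
\end{definition}

Deleting defects can only shrink the sets $B_n$ and $P_n$.

\begin{lemma}
\label{lem:sparse}
Suppose that the $D_n$ are translation-equivariant functions of the data, and that the event $z \in D_n$ depends only on the data in $z+2R_n$.
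Put $d_n = w_nh_n\PP(0 \in D_n)$ and $b_n = w_nh_n\PP(0 \in B_n)$.
If $d_n \leq \delta$ for all $n$, then
\[ w_{n+1}h_{n+1}\PP(0 \in P_{n+1}) \leq \Lambda b_n^2 \qquad\text{and}\qquad b_n \leq \sum_{i \leq n} 2^{i-n}d_i . \]
If moreover $\sum_n d_n < \infty$, then almost surely $0$ is $n$-clear for all large $n$.
\end{lemma}

\begin{proof}
Since $102R_n \subset 2R_{n+1}$, the event $z \in B_n$ depends only on the data in $z+2R_n$, by induction.
Two such events are independent when $|z-z'|_n>4$, and a union bound gives the first inequality.
Inductively $b_n \leq 2\delta$, so $b_{n+1} \leq d_{n+1}+b_n/2$, which gives the second.
The origin fails to be $n$-clear with probability at most $(2L+1)^2b_n$, so the Borel--Cantelli lemma applies.
\end{proof}

We draw the vertex at the cell $(a,b)$ at the point $(a,b/2N)$, and draw edges as straight segments.
The graph is not planar, but the next lemma is an adequate substitute.

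\begin{lemma}
\label{lem:cross}
If the edges $uu'$ and $vv'$ meet, then one of $v,v'$ is equal to, or a successor of, one of $u,u'$.
\end{lemma}

\begin{proof}
Let $q$ be a common point.
Put $u^* = u'$ if $q=u'$, and $u^*=u$ otherwise.
If $q$ lies strictly between two columns, all four vertices are in these columns.
Otherwise $u^*$ is in the column of $q$.
In both cases $v$ and $v'$ are at most one column away from $u^*$.
If $v$ is higher than $u^*$, then $v \in u^*+W$, because $v$ is not higher than $q$.
Otherwise $v'$ is at most $4N$ cells above $u^*$ and not below $q$, so $v' \in u^*+W$ or $v'=q=u^*$.
\end{proof}

\begin{lemma}
\label{lem:braid}
Let $n \geq 1$ and let $z$ be $n$-clear.
There are two paths of fresh vertices that avoid all defects of level at most $n$ and have the following shape in level-$n$ coordinates centered at $z$.
Each has one vertex in every row of sites of height $|y| \leq 2^{17}$, and they stay within horizontal distance $1/4$ of the curves $y \mapsto \pm 3\cos(\pi y/10)$ respectively.
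\end{lemma}

\begin{proof}
We view a curve as a function $\gamma : \R \to \R$ giving the abscissa in terms of the height.
Call it \emph{$i$-safe} if it is $1$-Lipschitz in level-$i$ coordinates and its graph, over the prescribed range of heights, is at $|\cdot|_i$-distance more than $3$ from $B_i$.
The two given curves are $n$-safe.
We show that an $(i+1)$-safe curve $\gamma$ can be made $i$-safe by moving it horizontally by at most $10w_i$.

Use level-$i$ coordinates, in which $\gamma$ is $2^{-7}$-Lipschitz.
Let $Z$ be the set of points of $B_i$ within distance $30$ of the graph.
They are not in $B_{i+1}$, so no two of them have distance in $(4,100]$.
Hence $Z$ splits into classes of diameter at most $4$, at mutual distances above $100$.
Points of different classes differ in height by more than $100$, since otherwise their abscissas would differ by at most $62$.

Choose a point $(a,b)$ in each class.
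Take the bump function that equals $10$ for $|y-b| \leq 10$, vanishes for $|y-b| \geq 30$ and is linear in between.
Add it to $\gamma$ if $a \leq \gamma(b)$, and subtract it otherwise.
The bumps have disjoint supports, so the new curve is $1$-Lipschitz.
At heights within $7$ of $b$ its abscissa differs from $a$ by more than $9$, so it is at distance more than $3$ from the class.
It is at distance at least $20$ from $B_i \setminus Z$.
Thus it is $i$-safe.

Repeating this, we obtain a $0$-safe curve $\gamma_0$ that is within $10(w_0+\dots+w_{i-1}) \leq w_i/12$ of an $i$-safe curve for each $i \leq n$.
The sites $(\lfloor \gamma_0(b) \rfloor,b)$ are then at $|\cdot|_i$-distance more than $1$ from $D_i$.
In particular they are unflawed, and we pick a fresh vertex in each.
Consecutive vertices are joined by edges, and the resulting path is within $w_n/12+3 \leq w_n/4$ of the original curve.
\end{proof}

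We call these two paths the \emph{strands} of the \emph{$n$-braid} at $z$.
In level-$n$ coordinates, they cross between the heights $10i+4$ and $10i+6$ for each integer $i$ in their range.
\emph{Lens $i$} is the region between the strands, from their last meeting below height $10i$ to their first meeting above it.
It contains $(0,10i)+[-2,2]^2$ in its interior and is contained in $(0,10i)+[-4,4]\times[-6,6]$.
The strands end at height $2^{17}h_n = 8h_{n+1}$ above $z$.
So if $z$ is also $(n+1)$-clear, then
\begin{equation}
\label{eq:chain}
\parbox{0.8\textwidth}{every final segment of a strand of the $n$-braid that begins in $z+R_{n+1}$ meets the boundary of lens $0$ of the $(n+1)$-braid.}
\end{equation}
Note also that if $n'>n$ and $z$ is $n'$-clear, then the $n$-braid avoids the defects of level $n'$.

\begin{lemma}
\label{lem:infinite}
If $0$ is $n$-clear for all $n \geq m \geq 1$, then some infinite path of fresh vertices starts in $4R_m$ and avoids all defects.
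\end{lemma}

\begin{proof}
Start on a strand of the $m$-braid at height $0$.
Using \eqref{eq:chain} and Lemma~\ref{lem:cross}, switch to a strand of the $(m+1)$-braid inside $7R_{m+1} \subset R_{m+2}$, and continue in the same way.
\end{proof}

Braids also serve as barriers.
Suppose that some non-surviving vertices are declared \emph{spent}, and call a vertex \emph{closed} if it and all its successors are spent.
The following is immediate from Lemmas~\ref{lem:walkers} and~\ref{lem:cross}.

\begin{lemma}
\label{lem:barrier}
Suppose that every spent vertex of a braid is closed.
If a strand contains a spent vertex, or meets an edge with closed endpoints, then all its later vertices are closed.
If the edges bounding a lens have closed endpoints, then no vertex in the lens survives.
\end{lemma}

\section{Arbitrary phase diagrams in freezing CA}

\begin{theorem}
\label{thm:main}
Let $S \subset (0,1)$ be a $\Pi^0_2$ set containing an interval $(1-\epsilon,1)$.
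There is a freezing CA $f$ on $\{0,1\}^{\Z^2}$ with $T(f)=S$.
For fixed $\epsilon$, it can be computed from an index of $S$.
\end{theorem}

Fix $j$ with $p_0 := 2^{-1/j} > 1-\epsilon$, and let $S' = S \cap (0,p_0]$, which is a $\Pi^0_2$ set.

Bombers are responsible for the densities up to $p_0$.
On rare occasions a bomber consumes whatever it can reach in a huge rectangle.
The rectangles of the $k$th size cover a fraction of the plane of order $a_k(p)$, and we arrange that $\sum_k a_k(p)$ diverges exactly on $S'$.
Each $a_k(p)$ is small, so that the damage at one scale leaves room for the walkers of the next.

This analysis needs the defects to be rare, which fails as $p \to 1$.
Hunters cover the remaining range.
For $p>p_0$ some of them never give up, and these suffice to erase everything.
As $p$ grows, hunter seeds become so common that blank vertices stop percolating, and this happens while the defects are still rare.

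\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the CA of Section~\ref{sec:ca}, and begin with the only part of the machine that depends on $S$.

\begin{claim}
\label{cl:tester}
There are a counter machine $U$ reading one coin per step, and integers $n_1 \geq 100$ and $n_k \geq 2^{100n_{k-1}}$, with the following properties.
The machine can be in its accepting state only at the times $n_k$.
The probability $a_k(p)$ that it is accepting at time $n_k$ is at most $1/k$.
For $0<p<1$, we have $\sum_k a_k(p)=\infty$ if and only if $p \in S'$.
\end{claim}

\begin{proof}
Write $S' = \bigcap_i V_i$, where the sets $V_i = \bigcup_t I_{i,t}$ decrease with $i$.
The rational piecewise linear functions
\[ \psi_{i,t}(p) = \min\bigl(1,\ t \cdot \operatorname{dist}(p, [0,1] \setminus (I_{i,1} \cup \dots \cup I_{i,t}))\bigr), \qquad t \geq 0, \]
increase from $0$ to the indicator of $V_i$.
List all differences $\psi_{i,t+1}-\psi_{i,t}$ as $\varphi_0,\varphi_1,\dots$, and put $g_k = 2^{-i-1}\varphi_i$ for $2^i \leq k < 2^{i+1}$.
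Then $0 \leq g_k \leq 1/k$, and $\sum_k g_k(p) = \frac12 |\{i \mid p \in V_i\}|$ is infinite exactly on $S'$.

Choose a set $A_k \subset \{0,1\}^r$ that has $\lfloor g_k(i/r)\binom{r}{i} \rfloor$ words with $i$ ones for each $i$, and let $a_k(p)$ be its probability.
It is at most the Bernstein polynomial of $g_k$, hence at most $1/k$, and differs from that polynomial by at most $(r+1)\max(p,1-p)^r$.
We can therefore compute $r$ such that $|a_k-g_k| \leq 2^{-k}$ on $[2^{-k},1-2^{-k}]$.
This gives the assertion on the sum.

In its $k$th stage, $U$ first computes $A_k$ and a bound for the time needed to read $r$ coins, test membership in $A_k$ and restore its counters.
It then does so while counting down from this bound.
When the countdown ends, it is accepting for one step if the word was in $A_k$.
This happens at a deterministic time $n_k$, which can be made as large as required by increasing the bound.
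\end{proof}

We now program the walkers.
They execute one instruction per capture, and on other moves they only update the position counters of phase~3 below.
They request every capture unless stated otherwise.
To \emph{stop} means to refuse all further captures.

A \emph{hunter} has ten counters, initially equal to $1$, and works in rounds.
In a round it reads $j$ coins for each counter, and adds $1$ to the counter if they are all ones and $-1$ otherwise.
It stops at the end of a round if some counter is not positive.

A \emph{bomber} has a counter $n$, initially $0$, and goes through three phases.
\begin{enumerate}
\item It extracts fair bits by reading coins in pairs, discarding equal pairs and keeping the first coin of the others.
It groups the bits into blocks of $21$.
It increments $n$ for each block $1^{21}$, and ends the phase at the first other block.
\item It resets its other counters and runs $U$ from its initial configuration for $n$ steps.
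If $U$ is not then accepting, the bomber stops.
Otherwise it initializes phase~3.
\item It runs two clocks in parallel, which multiply $1$ by $2^7$, respectively $2^{14}$, a total of $n$ times.
A multiplication empties one counter into another, one unit per instruction.
For $n \geq 100$ the clocks halt after $\alpha \in [w_{n-1},2w_{n-1}]$ and $\beta \in [h_{n-1},2h_{n-1}]$ instructions.
Let $X$ be the horizontal displacement of the head since the start of the phase, and $Y$ the change of its depth in the tree.
Once the first clock has halted, the bomber refuses whenever $|X| \geq \alpha$.
Once the second has halted, it refuses whenever $Y \geq \beta$.
For this it keeps three position counters, which are updated at all moves and clock ticks and end up holding $\alpha-X$, $\alpha+X$ and $\beta-Y$.
\end{enumerate}

The initial configuration and the stream of a walker determine how its program proceeds as a function of the number of captures, apart from the position counters.
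The quantities below refer to this run, whether or not the walker actually gets to make that many captures.
A hunter that never stops is \emph{immortal}, and all other walkers are \emph{mortal}.

\begin{claim}
\label{cl:hunter}
Let $R$ be the number of rounds of a hunter whose counters start at values at most $r$, where $r \geq 1$.
Then $\EE[R^4;R<\infty] = O(r^{10})$ uniformly in $p$, and $R<\infty$ almost surely if $p \leq p_0$.
For a seed, $\PP(R=\infty)>0$ if $p>p_0$, and $\EE[R^4;R<\infty] \to 0$ as $p \to 1$.
\end{claim}

\begin{proof}
After a possibly incomplete first round, the counters perform independent random walks with drift $\eta = 2p^j-1$.
Let $\zeta$ be the time at which one given counter hits $0$.
If $\eta \leq 0$, then $\PP(\zeta>t) = O(r/\sqrt t)$ by comparison with the symmetric walk.
Let $\eta>0$.
By the gambler's ruin formula, $0<\PP(\zeta=\infty) \leq 2r\eta$.
A trajectory that hits $0$ at time $t$ is at most $(1-\eta^2)^{t/2}$ times as likely as for the symmetric walk.
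Hence $\PP(t<\zeta<\infty) \leq e^{-\eta^2t/2}\,O(r/\sqrt t)$, and
\[ \PP(t<R<\infty) \leq 10\, e^{-\eta^2t/2}\bigl(O(r/\sqrt t)+2r\eta\bigr)^{10} = O(r^{10}t^{-5}). \]
The last bound also holds for $\eta \leq 0$, and it gives the moment estimate.
The final assertion follows from $\PP(R=t) \leq 10(1-\eta^2)^{t/2}$ for $t \geq 1$.
\end{proof}

Let $C_0$ be a large constant depending only on $j$.
We give each mortal walker a \emph{radius} $\rho$.
\begin{itemize}
\item For a hunter that stops after $\tau-s$ captures, $\rho = C_0\tau$.
\item For a bomber that starts in phase~1 and spends $\tau-s$ captures in phases~1 and~2, $\rho = C_0\tau^2$.
\item For a bomber that starts in a later phase or has already stopped, $\rho = e^{C_0s}$.
\end{itemize}
A \emph{bomb of order $k$} is a bomber that starts in phase~1, enters phase~3 with $n=n_k$, and has $\tau \leq w_{n_k-2}$.

\begin{claim}
\label{cl:range}
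Consider a mortal walker starting in the site $z$.
If it is not a bomb, its tree stays within distance $\rho$ of $z$.
If it is a bomb of order $k$, this holds up to time $n_k$, and its tree always stays in $z+R_{n_k}$.
There is $c_0 \geq 1$, depending on $N$, such that for large $k$ a bomb of order $k$ never refuses while its head is in $z+LR_{n_k-c_0}$.
\end{claim}

\begin{proof}
A tree of depth $t$ has diameter at most $4t$.
In the first two cases of the definition of $\rho$, a walker that stops has at most $\tau$ vertices.
A bomber that passes through all three phases has depth at most $\tau+\beta$, and $\beta = O(\tau^2)$ if it is not a bomb.
If a bomber starts in phase~2 or~3, its counters are $O(s)$, and it stops or is in phase~3 after $O(s)$ captures.
Its clocks halt within $e^{O(s)}$ captures.
From then on, the sum of its depth and its third position counter is constant, so its depth is at most $e^{O(s)}$.

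Consider a bomb, and let $n=n_k$.
Since $n=O(\tau)$, its first $n$ moves stay within distance $\rho$.
Its tree extends at most $2\tau+\alpha \leq w_n$ horizontally and $2(\tau+\beta) \leq h_n$ vertically from $z$.
Every edge rises by at least one cell, so in $z+LR_{n-c_0}$ we have
\[ |X| \leq \tau+Lw_{n-c_0} \qquad\text{and}\qquad Y \leq 2N(Lh_{n-c_0}+2\tau+1). \]
These are less than $w_{n-1}$ and $h_{n-1}$ respectively, if $c_0$ and then $k$ are large.
\end{proof}

Next we define the defects.
The \emph{candidate} of a half-site is the spurious walker starting there, if there is one.
Otherwise, if the type of the half-site is hunter or bomber, the candidate is a seed of this type with the stream of the half-site, \emph{whether or not the half-site contains a fresh vertex}.
This convention makes the defects depend locally on the data.
Every walker is a candidate, and we apply the terms mortal, radius and bomb to candidates.
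We put $s=1$ for a half-site with no spurious walker.

A site is \emph{slow} if the $H$ sites directly below it contain no run of $K$ ones in $x$.
The vertices of other sites are created within $2H+3$ cuts, so they are born in step~$1$.

A \emph{light defect of radius $\rho$} has as its level the least $n$ with $w_n \geq \rho$.
We place
\begin{itemize}
\item a light defect of radius $1$ at each flawed site;
\item a light defect of radius $\rho$ at each mortal candidate of radius $\rho$;
\item if $p>p_0$, a light defect of radius $H$ at each slow site;
\item an additional defect of level $n_k$ at each bomb of order $k$.
\end{itemize}
To decide whether a candidate gives a defect of level $n$, it suffices to explore its initial tree up to distance $w_n$ and to read its stream.
So the locality hypothesis of Lemma~\ref{lem:sparse} holds.

A bomber in phase~1 increments $n$ with probability $2^{-21}$ per block, starting from a value $O(s)$.
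As $w_nh_n = 2^{21n}$, each half-site satisfies
\begin{equation}
\label{eq:bomb}
\PP(\text{its candidate is a bomb of order } k \mid x, \text{types}) \leq \frac{e^{C_0s}\,a_k(p)}{w_{n_k}h_{n_k}}.
\end{equation}
Given $x$ and the types, this event depends only on the stream of the half-site.

\begin{claim}
\label{cl:params}
The parameters and a number $p_1 \in (p_0,1)$ can be chosen so that $1-p_1^J<1/12$ and the following holds for all $0<p \leq p_1$.
The light defects contribute at most $2^{-7n}\delta/2$ to $d_n$, the bombs contribute at most $a_k(p)\delta/2$ to $d_{n_k}$, and $\EE[e^{2C_0s}]<\infty$.
\end{claim}

\begin{proof}
By Markov's inequality, the light defects contribute at most $2^{28-7n}\,\EE[\sum \rho^4]$ to $d_n$, where the sum is over the light defects placed at one site.
We make each part of this expectation small, together with the contribution of bombs.

Hunter seeds contribute $O(p^J\,\EE[R^4;R<\infty])$.
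By Claim~\ref{cl:hunter}, this tends to $0$ uniformly on $(0,1)$ as $J \to \infty$.
Fix $J$, and then $p_1$.

For $p \leq p_1$, a pair of coins yields a fair bit with probability at least $2(1-p_1)p$.
The number of blocks in phase~1 is geometric, and phase~2 lasts $O(n+s)$ captures.
Hence, given the initial configuration of a bomber in phase~1, $\EE[\tau^8] = O(s^8p^{-8})$.
Bomber seeds thus contribute $O(p^{J'-8})$ to the expectation, and $O(p^{J'}a_k(p))$ to $d_{n_k}$ through bombs.
Fix $J'$ large.

For a spurious walker with a given initial configuration, both $\EE[\rho^4;\text{mortal}]$ and $e^{2C_0s}$ are at most $e^{O(s)}p^{-8}$.
On $(0,p_1]$, the quantity $2p-p^2$ is bounded by a fixed positive power of $p$.
By Lemma~\ref{lem:tokens} there is therefore $c>0$ such that, for large $K$, a site is flawed with probability at most $p^{cK}$.
An initial tree with $s$ vertices occupies at least $s/2$ flawed sites, and at least $s/6$ of these are in rows that are congruent modulo $3$, so that they are flawed independently.
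There are $e^{O(s)}$ possible sets of sites.
The contributions of spurious walkers, including the factor in \eqref{eq:bomb}, are thus bounded by
\[ \sum_{s \geq 1} e^{O(s)} p^{cKs/6-8}. \]
This tends to $0$ uniformly on $(0,p_1]$ as $K \to \infty$, as does the contribution of flawed sites.
Fix $K \geq M$ large enough for this and for Lemma~\ref{lem:walkers}.

Finally, slow sites contribute at most $H^4(1-p_0^K)^H$, which is small for large $H$.
\end{proof}

This completes the definition of $f$.
None of the estimates depends on $U$.
So for fixed $j$ we may regard $J$, $J'$ and a lower bound for $K$ as constants, and compute $U$, $M$, $K$ and $H$ from an index of $S$.
It remains to show that $T(f)=S$.
From now on $p$ is fixed, and $C,c$ denote positive constants that may depend on $f$ and $p$.

\begin{claim}
If $p \notin S$, then $f$ does not trivialize $\mu_p$.
\end{claim}

\begin{proof}
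We have $p<p_0$, so almost surely all candidates are mortal.
Also $\sum_n d_n<\infty$, so Lemmas~\ref{lem:sparse} and~\ref{lem:infinite} give an infinite path of fresh vertices that avoids all defects.
By Claim~\ref{cl:range} none of them is ever owned.
None can be the first to be eroded, since its successor on the path is then unborn or still present.
Hence they all survive.
\end{proof}

\begin{claim}
If $p>p_0$, then $f$ trivializes $\mu_p$.
\end{claim}

\begin{proof}
If $p>p_1$, fresh vertices are blank independently with probability less than $1/12$.
As each vertex has at most $12$ successors, there is almost surely no infinite path of blank vertices, and no vertex survives.

Let $p_0<p \leq p_1$.
Then $p \notin S'$, so $\sum_n d_n<\infty$, and the probability that $0$ is $n$-clear for all $n \geq m$ tends to $1$ as $m \to \infty$.
On this event the $m$-braid at $0$ avoids all defects.
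Declare all non-surviving vertices spent.
A spent vertex of the braid is either eroded or owned by an immortal hunter.
In the first case it is closed.
In the second, its successors are born in step~$1$, since no slow site is within distance $2$.
The hunter requests all of them before it finishes, so the vertex is again closed.

Condition on $x$, on the set of half-sites with mortal candidates, and on the types and streams of these half-sites.
This determines the defects, and we choose the braid as a function of this information.
By Claim~\ref{cl:hunter}, its vertices are then independently seeds of immortal hunters with probability at least $c$.
With probability at least $1-2(1-c)^{h_m}$, both strands contain such a seed below height $-7h_m$.
By Lemma~\ref{lem:barrier}, no vertex of lens $0$ then survives.
Letting $m \to \infty$, we see that almost surely no vertex of the site $0$ survives.
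\end{proof}

For the rest of the proof, let $p \in S'$.
Then almost surely all candidates are mortal, and $\sum_k a_k(p)=\infty$.
A bomb may still be trapped long before it does any damage, so we must show that enough of them escape.
Call a bomb of order $k$ \emph{active} if it is an actual walker and has not finished by time $n_k$.
Let $e_k$ be $w_{n_k}h_{n_k}$ times the expected number of active bombs of order $k$ starting in a given site.

A vertex born after time $t$ has no run of $K$ ones in the $(t-1)N$ cells below it.
A union bound gives
\begin{equation}
\label{eq:birth}
\PP(\text{some vertex within distance $r$ of $0$ is born after time } \sqrt r) \leq Ce^{-c\sqrt r}.
\end{equation}

\begin{claim}
\label{cl:active}
We have $\sum_k e_k=\infty$.
\end{claim}

\begin{proof}
Suppose that the sum is finite.
Call a half-site \emph{promising} if it contains a fresh vertex and the following holds: whenever its type is changed to bomber and its stream is changed arbitrarily, the resulting walker does not finish before its first refusal.
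We show that almost surely some half-site is promising.

Since $a_k(p) \leq 1/k$, the sequence $(d_n)$ is square summable, and so is $(b_n)$ by Lemma~\ref{lem:sparse}.
By that lemma, \eqref{eq:bomb}, \eqref{eq:birth} and the Borel--Cantelli lemma, almost surely:
\begin{itemize}
\item for all large $n$, the box $LR_n$ contains no point of $P_n$, no center of a light defect of level $n$, and no starting site of an active bomb with $n_k=n$;
\item for all large $k$, no bomb of order $k$ starts within distance $n_k^2$ of $0$;
\item for all large $r$, all vertices within distance $r$ of $0$ are born by time $\sqrt r$.
\end{itemize}
Take $k_0$ large and put $m=2n_{k_0-1}$.
For each inactive bomb of order at least $k_0$, delete its additional defect but keep its light defect.
Then $0$ is $n$-clear for all $n \geq m$.
So an infinite path $u_0,u_1,\dots$ of fresh vertices starts in $4R_m$ and avoids the remaining defects.
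Its vertices are blank at birth.

Let $t_i$ be the birth time of $u_i$, and let $u_i$ be $y_i \geq i$ cells higher than $u_0$.
Then $t_i \leq \sqrt{4h_m+2y_i}$, so $t_i-y_i/(4N) \to -\infty$.
Let $i$ be the last index at which this quantity is maximal.
The maximum is positive, so $y_i \leq h_m$ when $k_0$ is large, and $u_i$ is within distance $6h_m \leq n_{k_0}$ of $0$.

Turn $u_i$ into a bomber with an arbitrary stream.
A bomb of order $k \geq k_0$ starts at distance at least $n_k^2-n_k$ from $u_i$, so it is unaffected by this change up to time $n_k$.
The inactive ones therefore remain inactive.
By Claim~\ref{cl:range}, all other walkers stay within the remaining defects, and none of them touches the path.
Consequently no vertex of $u_i,u_{i+1},\dots$ is erased before the new walker finishes.

Suppose that it finishes without ever refusing, and let $u_l$ be the last vertex of the path in its tree.
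It requests $u_{l+1}$ in its $q$th move for some $q \geq (y_{l+1}-y_i)/(4N)$, that is, in step $t_i+q-1$.
By the choice of $i$ we have $t_{l+1}<t_i+q$.
So $u_{l+1}$ has been born and is captured, a contradiction.
Hence the half-site of $u_i$ is promising.

By translation invariance, one of the two half-sites of $0$ is promising with positive probability.
This event is independent of its type and stream.
A seed bomber enters phase~3 with $n=n_k$ with probability $(1-2^{-21})2^{-21n_k}a_k(p)$.
Given this, $\tau$ has mean $O(n_k)$, so the bomber is a bomb with probability tending to $1$.
Such a bomb makes more than $n_k$ captures before it can refuse, so it is active if its half-site is promising.
Thus $e_k \geq c\,a_k(p)$ for large $k$, contradicting the assumption.
\end{proof}

For large $k$, put $m=2n_{k-1}$ and $m'=n_k-c_0$.
A half-site of the site $z$ is \emph{well placed for $k$} if the following hold after the defects of its own candidate are deleted.
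\begin{enumerate}
\item[(a)] The site $z$ is $n$-clear for $m \leq n \leq n_k$.
\item[(b)] No light defect of level above $n_k$ meets $z+LR_{n_k}$, and no bomb of order above $k$ starts within distance $h_{n_k}^3$ of $z$.
\item[(c)] For all $r \geq w_m$, all vertices within distance $r$ of $z$ are born by time $\sqrt r$.
\item[(d)] We have $s \leq w_m/4$.
\end{enumerate}
By Lemma~\ref{lem:sparse} and Claim~\ref{cl:params}, condition (a) fails with probability at most
\[ C\sum_{n=m}^{n_k} b_n \leq C\bigl(2^{-n_{k-1}}+a_k(p)\bigr) = O(1/k). \]
The other conditions also fail with probability $O(1/k)$, by Claim~\ref{cl:params}, \eqref{eq:birth} and the growth of $n_k$.
Being well placed does not depend on the stream of the half-site.
So \eqref{eq:bomb} and the Cauchy--Schwarz inequality give, for each half-site,
\begin{equation}
\label{eq:misplaced}
\PP(\text{it has a bomb of order $k$ and is not well placed for } k) \leq \frac{Ck^{-3/2}}{w_{n_k}h_{n_k}}.
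\end{equation}

\begin{claim}
\label{cl:kill}
Let $k$ be large.
If an active bomb of order $k$ starts in a half-site of $z$ that is well placed for $k$, then no vertex of $z+(0,30h_{m'})+R_{m'}$ survives.
\end{claim}

\begin{proof}
The bomb is born by time $\sqrt{w_m} \leq n_k/2$.
It makes at most $13$ moves per vertex of its tree, which lies in $z+R_{n_k}$.
So it finishes at some time $t^* \leq h_{n_k}^2$.
Declare a vertex spent if at time $t^*$ it has been born and is not blank.

First, every vertex of the tree that lies in $z+LR_{m'}$ at distance $r \geq w_m$ from $z$ is closed.
Indeed, by (d) it is not in the initial tree, so it is captured at time at least $r/2$.
By (c), its successors are born by time $\sqrt{r+2} \leq r/2$.
By Claim~\ref{cl:range}, the bomb requests all of them.

Now consider the $n$-braids at $z$ for $m \leq n \leq m'$, constructed without the defects of our bomb.
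By (a) and (b), they avoid all remaining defects except possibly the additional defects of bombs of higher order.
By (b), those bombs cannot capture any of their vertices by time $t^*$.
A spent vertex of these braids is therefore either eroded or in the tree of our bomb, and in both cases it is closed.
So Lemma~\ref{lem:barrier} applies to all of them.

Since the bomb is active, its tree has at least $n_k/26$ vertices, which is more than $z+7R_m$ contains.
By (d), its root is in $z+R_m$.
Some edge of the tree thus meets the boundary of lens $0$ of the $m$-braid, and this edge has closed endpoints.
Hence a strand of the $m$-braid is closed from a vertex of $z+7R_m$ on.
By \eqref{eq:chain} and induction, a strand of the $m'$-braid is closed from a vertex of $z+7R_{m'}$ on.
It meets the other strand between the heights $14$ and $16$, in level-$m'$ coordinates.
Both strands are then closed above height $17$, and no vertex of lens $3$ survives.
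\end{proof}

To conclude, let $Q_k = R_{m'}-(0,30h_{m'})$.
Let $Z_k$ be the number of bombs of order $k$ that start in $Q_k$, are born by time $n_k$ and have not finished by that time.
The number of sites in $Q_k$ is within a constant factor of $w_{n_k}h_{n_k}$.
An active bomb in a well placed half-site is born by time $n_k$, so \eqref{eq:misplaced} gives $\EE[Z_k] \geq c\,e_k-Ck^{-3/2}$.
By \eqref{eq:bomb}, the independence of the streams and $\EE[e^{2C_0s}]<\infty$, we have $\EE[Z_k(Z_k-1)] \leq Ck^{-2}$.
Since
\[ \PP(Z_k \geq 1) \geq \EE[Z_k]-\EE[Z_k(Z_k-1)], \]
Claim~\ref{cl:active} yields $\sum_k \PP(Z_k \geq 1)=\infty$.

The variable $Z_k$ depends only on the data within distance $w_{n_k}+Cn_k$ of $Q_k$.
For large $k$ these sites have heights in $[-32h_{m'},-28h_{m'}]$, and these intervals are disjoint for different $k$.
By the second Borel--Cantelli lemma, almost surely $Z_k \geq 1$ for infinitely many $k$.
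By \eqref{eq:misplaced} and the first, for all large $k$ every bomb of order $k$ in $Q_k$ starts in a well placed half-site.
Claim~\ref{cl:kill} now shows that almost surely no vertex of the site $0$ survives.
Hence $f$ trivializes $\mu_p$.
\end{proof}

\begin{corollary}
\label{cor:char}
Let $d \geq 2$.
A set $S \subset (0,1)$ equals $T(f)$ for some freezing CA $f$ on $\{0,1\}^{\Z^d}$ if and only if it is empty, or it is $\Pi^0_2$ and contains an interval $(1-\epsilon,1)$.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{lem:upper} and the fact quoted before it.
The identity has an empty trivialization set.
For the other sets, apply the CA of Theorem~\ref{thm:main} separately in each plane $\Z^2 \times \{v\}$, $v \in \Z^{d-2}$.
\end{proof}

\begin{corollary}
\label{cor:complete}
Let $d \geq 2$.
The set of freezing CA on $\{0,1\}^{\Z^d}$ that trivialize $\mu_p$ for all $0<p<1$ is $\Pi^0_2$-complete.
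So is the set of those that trivialize $\mu_p$, for any fixed computable $p \in (0,1)$.
\end{corollary}

\begin{proof}
Both sets are $\Pi^0_2$ by Lemma~\ref{lem:upper}.
Fix $p$ and a rational $q \in (p,1)$.
Given a Turing machine, let $I_{i,t}=(0,1)$ if it halts on input $i$ within $t$ steps, and $I_{i,t}=(q,1)$ otherwise.
Theorem~\ref{thm:main} computes a CA whose trivialization set is $(0,1)$ if the machine halts on all inputs, and $(q,1)$ otherwise.
Halting on all inputs is $\Pi^0_2$-complete.
\end{proof}

\section{Future directions}

Over a larger ordered alphabet, product measures are parametrized by a simplex.
The arguments behind Lemma~\ref{lem:upper} and \cite[Lemma~3.9]{STT} still give necessary conditions.

\begin{question}
Let $A$ be a finite poset with a greatest element.
Consider a $\Pi^0_2$ set of full-support product measures on $A^{\Z^2}$ that contains all those giving enough weight to this element.
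Is it the set of full-support product measures trivialized by some freezing CA?
\end{question}

Our construction is far from monotone.
In particular it does not address the remaining question of \cite{STT}, on the decidability of trivialization for monotone freezing CA with more than two states.
It also needs a very large neighborhood.

\begin{question}
What is the least radius of a two-dimensional binary freezing CA whose trivialization set has infinitely many connected components?
\end{question}

\end{document}
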